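\documentclass[onecolumn,pre]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}
\def\A{\mathcal{A}}
\def\R{\mathcal{R}}
\def\e{\mathrm{e}}
\def\bL{\mathbf{L}}
\def\bG{\mathbf{G}}
\def\Im{\mathrm{Im}\,}

\title{The Free-Energy Landscape Limits the Driving Force\\
that a Biochemical Oscillator Can Use}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of coherent oscillations of a biochemical network is bounded by the affinities and
lengths of its cycles, as conjectured by Barato and Seifert and proved by Ohga, Ito, and Kolchinsky.
Thermodynamics, however, fixes the free energy released in every step, not only its sum around a
cycle. We prove bounds that use this landscape and hold for all kinetic barriers. For a single cycle,
our bound is strictly stronger than the affinity bound unless all steps are equal. For every
landscape, explicit barriers attain it up to an error that vanishes at large coherence. For
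multicyclic networks, we show that the force on a driven transition counts only up to a cap set by
the logarithm of the smallest equilibrium probability, and that the leading term of the resulting
bound is optimal. In particular, $N$ states of equal energy with one irreversible step sustain at
most of order $\ln N$ coherent oscillations, where the affinity bound allows order $N$.
Mathematically, these results confine to a sector the spectrum of a Markov generator with prescribed
ratios of forward and backward rates.
\end{abstract}

\maketitle

%==========================================================================
\section{Introduction}
%==========================================================================

Cells keep time with chemical reactions, a well studied example being the phosphorylation cycle of
the Kai proteins \cite{naka05}. Because the reactions occur at random times, such a clock gradually
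loses its phase \cite{cao15}. In a Markov model, a damped oscillation corresponds to a pair of
eigenvalues $-X_R\pm iX_I$ of the generator, with $X_R,X_I>0$. The number of periods in one decay
time is $\R/(2\pi)$, where $\R\equiv X_I/X_R$.

Barato and Seifert \cite{bara17} conjectured that the first non-trivial eigenvalue, i.e., the non-zero
eigenvalue with the smallest $X_R$, obeys
\begin{equation}
\R\le\max_\alpha\,\cot(\pi/N_\alpha)\tanh[\A_\alpha/(2N_\alpha)]\le\max_\alpha\A_\alpha/(2\pi).
\label{known}
\end{equation}
Here $\alpha$ labels the self-avoiding cycles of the network, $N_\alpha$ is the length of a cycle, and
its affinity $\A_\alpha$ is the logarithm of the product of forward rates over backward rates.
Ohga, Ito, and Kolchinsky proved Eq.~\eqref{known} for every non-real eigenvalue \cite{ohga23}. They
later refined it by the winding number of the eigenvector \cite{kolc26}, thereby also proving the
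ellipse conjecture of Ref.~\cite{uhl19}. For the slowest mode of a single cycle, the refined bound on
$\R$ is again Eq.~\eqref{known}. Other recent bounds concern the frequency of a cycle with known
geometric means of the rates \cite{xu26}, or several modes at once \cite{baum26}. A conjectured bound
in terms of entropy production \cite{ober22} has been disproved \cite{shir26}.

Equation~\eqref{known} is saturated by a cycle in which all steps release the same free energy. A given
set of molecular states need not have this property. Local detailed balance ties the ratio of the two
rates of each step to the free energies of the states and the chemical potentials of the reactants
\cite{seif12}. A catalyst can change the barrier of a step but not this ratio. We therefore ask how
coherent a network can be if all ratios are given and all barriers are free. Earlier work has treated
the allocation of free energy that maximizes the flux of a cycle \cite{brow17} and the effect of
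disordered rates on $\R$ \cite{junc20}.

In this paper, we answer the question for every unicyclic network, up to an error that vanishes for
large $\R$. For multicyclic networks we prove a bound that stays finite at infinite driving force.
When the driving acts on few states, it replaces the linear dependence of Eq.~\eqref{known} on the
number of states by a logarithmic one. The closest relatives of this logarithm that we know are results
on random walks on graphs, whose hitting times have a relative variance of order at least $1/\ln N$, up
to a correction from discrete time \cite{chic23,chic26}; see also Ref.~\cite{norr14}. Those results do not
concern complex eigenvalues.

Our proofs build on the idea of Ref.~\cite{ohga23} to read an eigenvector as a polygon and to apply the
isoperimetric inequality cycle by cycle. Applied to the stationary currents of the original process,
this argument yields Eq.~\eqref{known}. We apply it instead to the dual ring of Ref.~\cite{soll10} and,
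for general networks, to a process from which the depleted states have been eliminated.

Section~\ref{sec2} treats one cycle and Sec.~\ref{sec3} arbitrary networks. Two examples follow in
Sec.~\ref{sec4}, and Sec.~\ref{sec5} lists what remains open. The unicyclic bound is proved in
Appendix~\ref{app1} and its attainability in Appendix~\ref{app2}. Appendices~\ref{app3} and \ref{app4}
do the same for the multicyclic bound.

%==========================================================================
\section{Unicyclic network}
%==========================================================================
\label{sec2}

Throughout, we consider an irreducible Markov process with $N$ states and rates $k_{ij}$ from $i$ to
$j$, and we set $k_BT=1$. The generator acts on state functions as
$(\bL f)_i=\sum_jk_{ij}(f_j-f_i)$. It is the transpose of the matrix in the master equation. Unless
stated otherwise, $\lambda=-X_R+iX_I$ is any eigenvalue of $\bL$ with $X_I>0$.

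We begin with an enzyme whose $N\ge3$ states form a ring, with rates $k_i^+>0$ from $i$ to $i+1$ and
$k_i^-\ge0$ from $i$ to $i-1$. Indices are taken modulo $N$. The step into state $i$ releases the free
energy
\begin{equation}
a_i\equiv\ln(k_{i-1}^+/k_i^-),
\end{equation}
which may be negative and is $+\infty$ for an irreversible step. We call $(a_1,\ldots,a_N)$ the
landscape. At fixed landscape, choosing the barriers means choosing the $k_i^+$ freely. The spectrum is
real if the affinity $\A=\sum_ia_i$ vanishes, and we orient the ring so that $\A>0$.

The landscape enters our bound through the partition function of all states upstream of $i$, measured
relative to state $i$,
\begin{equation}
Z_i\equiv1+\e^{-a_i}+\e^{-a_i-a_{i-1}}+\cdots=1+\e^{-a_i}Z_{i-1}.
\label{defZ}
\end{equation}
The series runs around the ring repeatedly and converges because $\A>0$. Sums of this type are familiar
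from the theory of hopping on a ring \cite{derr83}. We define
\begin{equation}
t_i\equiv\frac{1}{2Z_i-1}\in(0,1],\qquad\ell\equiv\sum_{i=1}^Nt_i .
\end{equation}
Our first main result, proved in Appendix~\ref{app1}, is that for all barriers
\begin{equation}
\sum_{i=1}^N\arctan(t_i/\R)\ge\pi .
\label{firstmain}
\end{equation}
The left side decreases with $\R$. If $\R_*$ denotes the value that gives equality, then
\begin{equation}
\R\le\R_*<\frac{\ell}{\pi}=\frac1\pi\sum_{i=1}^N\frac{1}{2Z_i-1}.
\label{simple}
\end{equation}

To compare with Eq.~\eqref{known}, we write $t_i=\tanh(\tilde a_i/2)$, where
\begin{equation}
\tilde a_i\equiv\ln\frac{Z_i}{Z_i-1}=a_i+\ln\frac{Z_i}{Z_{i-1}}>0,\qquad\sum_i\tilde a_i=\A .
\label{atilde}
\end{equation}
The function $x\mapsto\arctan[\tanh(x/2)/\R_*]$ is strictly concave for $x\ge0$. For finite $\A$,
Jensen's inequality thus gives
\begin{equation}
\R_*\le\cot(\pi/N)\tanh[\A/(2N)],
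\label{compare}
\end{equation}
with equality only if all $\tilde a_i$ are equal. In that case all $Z_i$, and hence all $a_i$, are equal.
For $\A=\infty$, Eq.~\eqref{compare} follows from $t_i\le1$, and equality requires that every step be
irreversible. Hence Eq.~\eqref{firstmain} is strictly stronger than Eq.~\eqref{known} for every
non-uniform landscape, although it uses no kinetic information.

Our second main result is that the bound is essentially the optimum. For any landscape with $\ell$
larger than an absolute constant, the rates
\begin{equation}
k_i^+=\frac{2Z_i}{t_i+t_{i+1}},\qquad k_i^-=\e^{-a_i}k_{i-1}^+
\label{optimal}
\end{equation}
lead to a complex first non-trivial eigenvalue with
\begin{equation}
\R=\ell/\pi+O(1/\ell).
\label{secondmain}
\end{equation}
The constant in the error term depends neither on $N$ nor on the landscape. For $N=3$, a different choice
of barriers attains $\R_*$ exactly. Both statements are proved in Appendix~\ref{app2}. Thus $\ell$ is the
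quantity that determines the best coherence of a given cycle.

%==========================================================================
\section{Multicyclic networks}
%==========================================================================
\label{sec3}

The ring already shows that a large force on a single step is partly wasted. Suppose that $a_2,\ldots,a_N$
are finite, and let $p_i\propto\exp(a_2+\cdots+a_i)$ be the equilibrium distribution of the chain that
remains when the step into state $1$ is cut. Equation~\eqref{defZ} gives $p_NZ_N=p_1Z_1+1-p_1$. Therefore
$\sum_{i\ge2}\tilde a_i=\ln[p_NZ_N/(p_1Z_1)]\le\ln(1/p_1)$, and
\begin{equation}
\R<[2+\ln(1/p_1)]/(2\pi)
\label{onestep}
\end{equation}
however large $a_1$ is. The force on this step counts only up to the free energy $\ln(1/p_1)$ that it
stores in the enzyme. We now show that a cap of this kind exists in every network, whatever parallel
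paths, side branches, and futile cycles it has.

Let $p$ be any strictly positive probability distribution on the states. Physically, it is the equilibrium
distribution in the absence of driving. For each state $v$, the largest force on a transition into $v$ is
\begin{equation}
\mu_v\equiv\max_{u:\,k_{uv}>0}\ln\frac{p_uk_{uv}}{p_vk_{vu}},
\label{defmu}
\end{equation}
with $\mu_v=\infty$ if one of these transitions is irreversible. We call $v$ an entry state if $\mu_v>0$.
The set of entry states is $S$, and their number is $m$. If $m=0$, detailed balance holds and the spectrum
is real. If the reversible links connect all states, $p$ can be chosen to satisfy detailed balance on a
spanning tree, and $m$ is then at most the number of independent cycles. It can be much smaller, because
transitions into the same state are counted once.

A self-avoiding cycle enters each state at most once, so Eq.~\eqref{known} implies
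\begin{equation}
\R\le\frac{1}{2\pi}\sum_{v\in S}\mu_v .
\label{uncapped}
\end{equation}
With $p_{\min}\equiv\min_ip_i$ and
\begin{equation}
H\equiv\ln\frac{1}{m\,p_{\min}}\ge0,
\end{equation}
our third main result is that for every network and all barriers
\begin{equation}
\R\le\frac{\A_c}{2\pi}+m+12,\qquad
\A_c\equiv\sum_{v\in S}\min\{\mu_v,\;H+\ln(H+7)\}.
\label{thirdmain}
\end{equation}
The proof is in Appendix~\ref{app3}. Its basic idea is that a force much above the cap only depletes some of
the states. A trajectory spends almost no time in these states, so they advance the phase very little,
even though they may dissipate most of the free energy.

The leading term of Eq.~\eqref{thirdmain} cannot be improved. Let $m\ge1$, $K\ge3$, and forces
$\mu_1,\ldots,\mu_m\in(0,\infty]$ be given. Appendix~\ref{app4} constructs a network of $mK$ states with
these forces and $H=\ln K$, whose first non-trivial eigenvalue satisfies
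\begin{equation}
\R\ge\frac{1}{2\pi}\sum_{j=1}^m\min\{\mu_j,H\}-Cm
\label{lower}
\end{equation}
whenever the right side is positive. Here $C$ is an absolute constant. The ratio of the right sides of
Eqs.~\eqref{thirdmain} and \eqref{lower} tends to one as $\A_c/m\to\infty$.

If the energies $-\ln p_i$ lie in an interval of width $\varDelta E$, then $H\le\varDelta E+\ln(N/m)$.
Many coherent oscillations therefore require many entry states, a wide range of energies, or exponentially
many states. No increase of the forces can substitute for these. The additive constants in
Eq.~\eqref{thirdmain} are not optimized. If the forces are below the cap, or if most states are entry states,
it gives no gain over Eq.~\eqref{known}, and one should use the smaller of the two bounds.

%==========================================================================
\section{Case studies}
%==========================================================================
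\label{sec4}

\subsection{Enzyme with a power stroke}

Consider a ring that releases its entire affinity in one step, $a_1=\A$ and $a_2=\cdots=a_N=0$.
Equation~\eqref{defZ} gives $Z_i=i+N/(\e^{\A}-1)$ for $1\le i\le N$, and Eq.~\eqref{onestep} becomes
\begin{equation}
\R<(2+\ln N)/(2\pi).
\label{stroke}
\end{equation}
For $N=14$ and $\A=20$, roughly the free energy of one ATP, this gives $\R<0.74$, while the right side of
Eq.~\eqref{known} is about $2.69$. The difference grows quickly with $N$. At large $\A$, Eq.~\eqref{known}
permits one full coherent oscillation, $\R=2\pi$, with $N=20$ states. By Eq.~\eqref{stroke}, this enzyme needs
$\ln N>4\pi^2-2$, i.e., more than $10^{16}$ states.

The logarithm is the true growth rate. For $\A=\infty$ we have $\ell=\sum_i(2i-1)^{-1}=\frac12\ln N+O(1)$, so the
rates in Eq.~\eqref{optimal} reach $\R=\ln N/(2\pi)+O(1)$.

\subsection{Multisite protein with a reset}

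Next, consider a protein with $n$ binding sites and $N=2^n$ configurations. Binding and unbinding obey detailed
balance, with arbitrary interactions between the sites and arbitrary barriers. A driven reaction clears all sites
at once, at a rate that may depend on the configuration in any way. The network can have exponentially many
independent cycles. It can also have a cycle of infinite affinity through all configurations, in which case
Eq.~\eqref{known} gives only $\R\le\cot(\pi/2^n)$.

However, the empty configuration is the only entry state. Equation~\eqref{thirdmain} therefore yields
\begin{equation}
\R\le\frac{H+\ln(H+7)}{2\pi}+13,\qquad H\le n\ln2+\varDelta E .
\end{equation}
If the range of energies is at most proportional to $n$, the coherence is at most linear in $n$. For
$\varDelta E=0$ the leading term $n\ln2/(2\pi)$ is attained. To see this, retain only a path of single-site
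changes that starts at the empty configuration and visits all others, and close it with the reset. This is the
ring of the previous example with $\A=\infty$.

%==========================================================================
\section{Conclusion}
%==========================================================================
\label{sec5}

The coherence that a network can reach depends on where its free energy is released. For a single cycle, the
optimum over all barriers is $\ell/\pi$ up to a vanishing error, and $\ell$ is an explicit function of the
landscape. In a general network, each entry state contributes its force only up to a logarithmic cap. Read in
reverse, Eq.~\eqref{thirdmain} turns a measured coherence into a constraint on the number of entry states and on
the range of equilibrium probabilities.

For multicyclic networks we have found the optimal leading term in terms of $m$, $H$, and the forces, but not the
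optimum for each individual landscape. We also do not know whether the term $\ln(H+7)$ is needed, or whether
$p_{\min}$ can be replaced by the probabilities of the entry states, as Eq.~\eqref{onestep} suggests.

%==========================================================================
\appendix
%==========================================================================

\section{Proof of the bound for a unicyclic network}
\label{app1}

We first pass from states to links, which is the duality of Ref.~\cite{soll10}. Let $\tau_i\equiv Z_i/k_i^+$, and
define two $N\times N$ matrices by
\begin{equation}
(\mathbf{Q}f)_i=(f_{i+1}-f_i)/\tau_i,\qquad(\mathbf{P}g)_i=Z_ig_i-(Z_i-1)g_{i-1}.
\end{equation}
Since $k_i^+\tau_i=Z_i$ and $k_i^-\tau_{i-1}=\e^{-a_i}Z_{i-1}=Z_i-1$, we have $\bL=\mathbf{PQ}$. Thus $\bL$ has the
same eigenvalues as $\hat\bL\equiv\mathbf{QP}$, which acts as
\begin{equation}
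\tau_i(\hat\bL g)_i=Z_{i+1}(g_{i+1}-g_i)-(Z_i-1)(g_i-g_{i-1}).
\label{dual}
\end{equation}
This is again the generator of a ring, with stationary weights $\tau_i$. The barriers enter only through these
weights, and the stationary fluxes $Z_i$ and $Z_i-1$ are fixed by the landscape.

Let $\hat\bL g=\lambda g$ with $g\ne0$, and let $\Delta_i\equiv g_i-g_{i-1}$. Multiplying Eq.~\eqref{dual} by
$\bar g_i$ and summing, we obtain
\begin{equation}
\lambda\sum_i\tau_i|g_i|^2=\sum_i[Z_i\bar g_{i-1}-(Z_i-1)\bar g_i]\Delta_i
=-\sum_i\frac{|\Delta_i|^2}{2t_i}+i\sum_i\Im(\bar g_{i-1}g_i).
\end{equation}
With $\alpha_i\equiv\arctan(t_i/\R)\in(0,\pi/2)$, the ratio of the imaginary and real parts gives
\begin{equation}
\sum_i\left[\tfrac12|\Delta_i|^2\cot\alpha_i-\Im(\bar g_{i-1}g_i)\right]=0 .
\label{zero}
\end{equation}

It remains to use a classical weighted form of the isoperimetric inequality, whose proof we include. For a
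continuous, piecewise smooth, closed curve $u:[0,\Lambda]\to\mathbb{C}$ with Fourier coefficients $u_j$,
\begin{equation}
\int_0^\Lambda\left[|u'|^2-\Im(\bar uu')\right]d\varphi
=\Lambda\sum_{j\in\mathbb{Z}}|u_j|^2\,\frac{2\pi j}{\Lambda}\left(\frac{2\pi j}{\Lambda}-1\right).
\label{wirtinger}
\end{equation}
This expression is non-negative for $\Lambda=2\pi$. It is strictly positive if $\Lambda<2\pi$ and $u$ is not constant.

Join $g_{i-1}$ to $g_i$ by the arc $u=c+b\,\e^{i\varphi}$ with $0\le\varphi\le2\alpha_i$. Then
$|\Delta_i|=2|b|\sin\alpha_i$, and the arc contributes
\begin{equation}
-\Im(\bar c\Delta_i)=|b|^2\sin2\alpha_i-\Im(\bar g_{i-1}g_i)
=\tfrac12|\Delta_i|^2\cot\alpha_i-\Im(\bar g_{i-1}g_i)
\end{equation}
to the integral in Eq.~\eqref{wirtinger}. The $N$ arcs form a closed curve with $\Lambda=2\sum_i\alpha_i$, for which
the integral vanishes by Eq.~\eqref{zero}. The curve is not constant, because $\lambda\ne0$. Hence $\Lambda\ge2\pi$,
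which is Eq.~\eqref{firstmain}.

%==========================================================================
\section{Barriers that attain the unicyclic bound}
\label{app2}

At fixed landscape, the weights $\tau_i>0$ in Eq.~\eqref{dual} can be chosen freely. For $N=3$ we take
$\tau_i=t_{i-1}$ and write $w\equiv(t_1+t_2+t_3)/(t_1t_2t_3)$. The trace of $\hat\bL$ is then $-w$, and the sum of
its principal $2\times2$ minors is $w(w+1)/4$. The non-zero eigenvalues are $(-w\pm i\sqrt w)/2$, so $\R=w^{-1/2}$.
Three acute angles add up to $\pi$ exactly when the sum of their tangents equals the product. Hence $\R=\R_*$.

For general $N$, the rates in Eq.~\eqref{optimal} correspond to $\tau_i=(t_i+t_{i+1})/2$, so that $\sum_i\tau_i=\ell$.
We prove Eq.~\eqref{secondmain} in three steps. All implicit constants are absolute.

\emph{Symmetrization.} As is standard for rings (see, e.g., Ref.~\cite{xu26}), we compare $\hat\bL$ with a symmetric
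matrix. Let $\mathbf{M}$ have the diagonal entries $-\hat\bL_{ii}$ and the off-diagonal entries
$-(\hat\bL_{ij}\hat\bL_{ji})^{1/2}$. For a real vector $u_i=\sqrt{\tau_i}\,g_i$,
\begin{equation}
u^T\mathbf{M}u=\sum_i\frac{g_{i-1}^2+g_i^2-2\sqrt{1-t_i^2}\,g_{i-1}g_i}{2t_i}
\ge\sum_i\frac{t_i}{4}(g_{i-1}^2+g_i^2)=\frac12u^Tu,
\end{equation}
where we used $1-\sqrt{1-t^2}\ge t^2/2$. Thus the eigenvalues $s_1,\ldots,s_N$ of $\mathbf{M}$ are at least $1/2$.

Let $\hat\bL(\xi)$ be obtained from $\hat\bL$ by multiplying the entry $(i-1,i)$ by $\e^{\xi t_i}$ and the entry
$(i,i-1)$ by $\e^{-\xi t_i}$. The expansions of $\det[z-\hat\bL(\xi)]$ and $\det(z+\mathbf{M})$ differ only in the two
permutations that run around the whole ring. Let $\Pi$ be the product of the forward rates of $\hat\bL$. By
Eq.~\eqref{atilde}, the product of the backward rates is $\gamma^2\Pi$ with $\gamma\equiv\e^{-\A/2}\le\e^{-\ell}$.
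Therefore
\begin{equation}
\det[z-\hat\bL(\xi)]=\det(z+\mathbf{M})-\Pi\,\e^{\xi\ell}(1-\gamma\e^{-\xi\ell})^2 .
\end{equation}
The left side vanishes at $z=\xi=0$. Hence $z$ is an eigenvalue of $\hat\bL(\xi)$ if and only if
\begin{equation}
\prod_j\left(1+\frac{z}{s_j}\right)=\e^{\xi\ell}\left(\frac{1-\gamma\e^{-\xi\ell}}{1-\gamma}\right)^2 .
\label{secular}
\end{equation}

\emph{Two moments.} Let $\sigma_r\equiv\sum_js_j^{-r}$, and let $z(\xi)$ be the eigenvalue with $z(0)=0$. Since
$Z_{i+1}t_{i+1}-(Z_i-1)t_i=\tau_i$, the first derivative of $\hat\bL(\xi)$ at $\xi=0$ maps the constant vector to itself.
So $z'(0)=1$, and the eigenvector has no correction of first order. The left null vector of $\hat\bL$ is $\tau_i/\ell$,
which gives $z''(0)=\ell^{-1}\sum_i(2Z_i-1)t_i^2=1$. Inserting $z=\xi+\xi^2/2+\cdots$ into the logarithm of
Eq.~\eqref{secular} and comparing the terms of order $\xi$ and $\xi^2$, we find
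\begin{equation}
\sigma_1=\ell\,\frac{1+\gamma}{1-\gamma},\qquad\sigma_2=\sigma_1+\frac{2\gamma\ell^2}{(1-\gamma)^2}.
\label{moments}
\end{equation}
Both equal $\ell+O(\ell^2\e^{-\ell})$ for large $\ell$.

\emph{The first eigenvalue.} Set $\xi=0$ and
\begin{equation}
F(z)\equiv\frac{1}{\sigma_1}\sum_j\ln\left(1+\frac{z}{s_j}\right)=z-\frac{\sigma_2}{2\sigma_1}z^2+\cdots .
\end{equation}
The coefficient of $z^r$ is real and at most $2^{r-1}$ in modulus. Hence $F$ has an analytic inverse on a disk of
absolute radius, with real and uniformly bounded Taylor coefficients of each order. For large $\ell$ we can therefore
solve $F(\lambda)=i\kappa$ with $\kappa\equiv2\pi/\sigma_1$. By Eq.~\eqref{secular} this $\lambda$ is an eigenvalue, and
\begin{equation}
X_I=\kappa+O(\kappa^3),\qquad X_R=\frac{\sigma_2}{2\sigma_1}\kappa^2+O(\kappa^4).
\end{equation}
Thus $\R=[\sigma_1^2/(\pi\sigma_2)][1+O(\ell^{-2})]$, which with Eq.~\eqref{moments} is Eq.~\eqref{secondmain}.

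Finally, let $\lambda'=-X'+iY'\ne0$ be an eigenvalue with $Y'\ge0$ and $0\le X'\le X_R<1/2$. The product in
Eq.~\eqref{secular} equals one at both $\lambda$ and $\lambda'$. Comparing moduli gives $Y'\le X_I$, and $Y'=0$ is
impossible. The argument of the product at $\lambda'$ is $\sum_j\arctan[Y'/(s_j-X')]$. It is positive, and it is smaller
than $2\pi$ unless $\lambda'=\lambda$. Since it must be a multiple of $2\pi$, we conclude that $\lambda'=\lambda$. So
$\lambda$ is the first non-trivial eigenvalue.

%==========================================================================
\section{Proof of the bound for multicyclic networks}
\label{app3}

We set
\begin{equation}
\varepsilon\equiv\frac{1}{12(H+7)},\qquad H'\equiv H+\ln\frac1\varepsilon,\qquad
2B\equiv\sum_{v\in S}\min\{\mu_v,H'\}+\left(2+\frac1\e\right)m .
\end{equation}
Since $2+1/\e+\ln12<4.86$, we have
\begin{equation}
2B\le\A_c+4.86\,m .
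\label{Bupper}
\end{equation}
If all $\mu_v\le H'$, Eq.~\eqref{uncapped} gives $\R\le B/\pi$, and Eq.~\eqref{thirdmain} follows. We may thus assume that
some $\mu_v>H'$, so that
\begin{equation}
2B\ge H'+2m .
\label{Blower}
\end{equation}

\emph{Reference distribution.} Let $\bL f=\lambda f$, normalized so that $\max_i|f_i|=|f_o|=1$, and let $\mathbf{1}_o$ be
the unit row vector at the state $o$. We define the row vector $\nu$ by
\begin{equation}
\nu(X_R-\bL)=X_R\mathbf{1}_o .
\label{defnu}
\end{equation}
It is the distribution of the process started at $o$ and observed at an independent exponential time of rate $X_R$. In
particular, it is a strictly positive probability vector. Let
\begin{equation}
q\equiv\sum_i\nu_i|f_i|^2\le1,\qquad\Gamma_i\equiv\sum_jk_{ij}|f_j-f_i|^2 .
\end{equation}
From $\bL|f|^2=\Gamma-2X_R|f|^2$ and Eq.~\eqref{defnu} we get $\sum_i\nu_i\Gamma_i=X_R(3q-1)$. Hence
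\begin{equation}
q\ge1/3,\qquad\sum_i\nu_i\Gamma_i\le2X_Rq .
\label{energy}
\end{equation}

\emph{Elimination of the depleted states.} Let $h_i\equiv\nu_i/p_i$. Let $D$ be the set of states $i\notin S$ with
$h_i<\varepsilon$, and let $U$ be its complement. Then $\sum_{i\in D}\nu_i\le\varepsilon$. Subscripts $D$ and $U$ denote
blocks of matrices and vectors. The matrices
\begin{equation}
\mathbf{E}(\tau)\equiv\exp[(\bL_{DD}-X_R)\tau],\qquad
\bG\equiv\int_0^\infty\mathbf{E}(\tau)\,d\tau=(X_R-\bL_{DD})^{-1}
\end{equation}
have non-negative entries, and the row sums of $\bG\bL_{DU}$ are at most one. The $D$ components of Eq.~\eqref{defnu} give
\begin{equation}
\nu_D=\nu_U\bL_{UD}\bG+X_R(\mathbf{1}_o)_D\bG\ \ge\ \nu_U\bL_{UD}\bG .
\label{nuD}
\end{equation}
For $x,y\in U$, the flux from $x$ to $y$ that spends a time $\tau\ge0$ in $D$ on the way is the measure
\begin{equation}
\phi_{xy}(d\tau)\equiv\nu_xk_{xy}\,\delta_0(d\tau)+\nu_x[\bL_{UD}\mathbf{E}(\tau)\bL_{DU}]_{xy}\,d\tau ,
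\end{equation}
where $\delta_0$ is the unit mass at $\tau=0$ and $k_{xx}=0$. We denote its total mass by $\Phi_{xy}$. These measures have
three properties.

First, $D$ contains no entry state. Therefore $p_i\mathbf{E}_{ij}=p_j\mathbf{E}_{ji}$ and $p_xk_{xi}\le p_ik_{ix}$ for
$i,j\in D$. Applying Eq.~\eqref{defmu} to the last jump, into $y$, we obtain the inequalities between measures
\begin{equation}
\frac{\phi_{xy}}{h_x}\le\frac{\phi_{yx}}{h_y}\quad(y\notin S),\qquad
\frac{\phi_{xy}}{h_x}\le\e^{\mu_y}\frac{\phi_{yx}}{h_y}\quad(y\in S,\ \mu_y<\infty).
\label{reverse}
\end{equation}

Second, $\int_0^\infty\tau\mathbf{E}(\tau)d\tau=\bG^2$ and Eq.~\eqref{nuD} imply
\begin{equation}
\sum_{x,y\in U}\int\tau\,\phi_{xy}(d\tau)\le\sum_{i\in D}\nu_i\le\varepsilon .
\label{time}
\end{equation}

Third, with $(z)_+\equiv\max\{z,0\}$,
\begin{equation}
\sum_{x,y\in U}\int\big(|f_y-f_x|-|\lambda|\tau\big)_+^2\,\phi_{xy}(d\tau)\le\sum_i\nu_i\Gamma_i .
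\label{martingale}
\end{equation}
To prove this, start the process $x(s)$ at $i\in D$. Stop it at the time $T$ at which it either enters $U$ or an
independent exponential clock of rate $X_R$ rings. By Dynkin's formula,
$W\equiv f_{x(T)}-f_i-\lambda\int_0^Tf_{x(s)}ds$ is the value of a stopped martingale, with
\begin{equation}
\langle W\rangle=0,\qquad\langle|W|^2\rangle=\left\langle\int_0^T\Gamma_{x(s)}ds\right\rangle=(\bG\Gamma_D)_i .
\end{equation}
The process enters $U$ at $y$ before the clock rings, with $T\in d\tau$, with probability
$[\mathbf{E}(\tau)\bL_{DU}]_{iy}d\tau$. On this event, $|f|\le1$ implies
$(|f_y-f_x|-|\lambda|\tau)_+\le|f_i-f_x+W|$. The excursions that begin with the jump $x\to i$ thus contribute at most
$\nu_xk_{xi}[|f_i-f_x|^2+(\bG\Gamma_D)_i]$ to the left side of Eq.~\eqref{martingale}. Summing over $x$ and $i$ and adding
the direct jumps gives at most $\nu_U\Gamma_U+\nu_U\bL_{UD}\bG\Gamma_D$. Equation~\eqref{nuD} completes the proof of
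Eq.~\eqref{martingale}.

\emph{Currents and area.} We draw a directed link $x\to y$ whenever $J_{xy}\equiv\Phi_{xy}-\Phi_{yx}>0$. Let
$r_x\equiv\sum_jk_{xj}$. Then $\sum_y\Phi_{xy}\le\nu_xr_x$, while the $U$ components of Eq.~\eqref{defnu} together with
Eq.~\eqref{nuD} give
\begin{equation}
\sum_y\Phi_{yx}=\nu_x(r_x+X_R)-\rho_x,\qquad
\rho\equiv X_R[(\mathbf{1}_o)_U+(\mathbf{1}_o)_D\bG\bL_{DU}].
\end{equation}
The net outflow from $x$ is thus at most $\rho_x$, where $\rho_x\ge0$ and $\sum_x\rho_x\le X_R$. By the flow decomposition
theorem \cite{ahuj93}, $J$ is a sum of positive constant currents along self-avoiding directed cycles and paths, where the
paths start at states with net outflow and together carry exactly this outflow. The total current of the paths is therefore
at most $X_R$.

The $D$ components of $\bL f=\lambda f$ read $f_D=\bG\bL_{DU}f_U+(X_R-\lambda)\bG f_D$. Inserting them into the $U$ components
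yields
\begin{equation}
\sum_y\Phi_{xy}f_y=\nu_x(r_x+\lambda)f_x+(\lambda-X_R)\,\nu_x(\bL_{UD}\bG f_D)_x .
\end{equation}
We multiply by $\bar f_x$, sum over $x\in U$, and take the imaginary part. With $|f|\le1$ and Eq.~\eqref{nuD}, we find
\begin{equation}
\Omega\equiv\sum_{x\to y}J_{xy}\Im(\bar f_xf_y)\ge X_I(q-\varepsilon)-|\lambda-X_R|\varepsilon
\ge X_Iq-2(X_I+X_R)\varepsilon .
\label{arealower}
\end{equation}

\emph{Weights of the links.} For a link $x\to y$ with $y\notin S$, Eq.~\eqref{reverse} and $J_{xy}>0$ give
$h_x>h_y\ge\varepsilon$. We assign to each link the weight
\begin{equation}
\theta_{xy}\equiv\frac{h_x-h_y}{h_x+h_y}\quad(y\notin S),\qquad\theta_{xy}\equiv1\quad(y\in S).
\end{equation}
We also split its length as $|f_y-f_x|\le b_{xy}+d_{xy}$, with
\begin{equation}
d_{xy}\equiv\frac{|\lambda|}{\Phi_{xy}}\int\tau\,\phi_{xy}(d\tau),\qquad b_{xy}\equiv(|f_y-f_x|-d_{xy})_+ .
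\end{equation}
By Jensen's inequality, the term $(x,y)$ in Eq.~\eqref{martingale} is at least $\Phi_{xy}b_{xy}^2\ge J_{xy}b_{xy}^2$. If
$y\notin S$, Eq.~\eqref{reverse} shows that the term $(y,x)$ is at least $(h_y/h_x)\Phi_{xy}b_{xy}^2$, and that
$J_{xy}\le(1-h_y/h_x)\Phi_{xy}$. In both cases the two terms add up to at least $J_{xy}b_{xy}^2/\theta_{xy}$.
Equations~\eqref{energy}, \eqref{time}, and \eqref{martingale} therefore give
\begin{equation}
\sum_{x\to y}J_{xy}\frac{b_{xy}^2}{\theta_{xy}}\le2X_Rq,\qquad
\sum_{x\to y}J_{xy}d_{xy}\le(X_I+X_R)\varepsilon .
\label{sums}
\end{equation}

The cap enters through the sum of the weights. Let $u_x\equiv\ln\max\{h_x/\varepsilon,1\}$. Since
$h_x/\varepsilon\le m\nu_x\e^{H'}$,
\begin{equation}
0\le u_x\le H'+\ln\max\{m\nu_x,1\}\le H'+m\nu_x/\e .
\label{ubound}
\end{equation}
On a link with $y\notin S$ we have $\theta_{xy}=\tanh[(u_x-u_y)/2]\le(u_x-u_y)/2$. On a link with $y\in S$,
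Eq.~\eqref{reverse} gives $h_y\le\e^{\mu_y}h_x$, and hence $u_y-u_x\le\min\{\mu_y,H'\}+m\nu_y/\e$. Consider a self-avoiding
path or cycle from $x'$ to $x''$. The differences $u_x-u_y$ telescope along it, and it enters each state of $S$ at most once.
Therefore
\begin{equation}
\sum\theta_{xy}\le\frac{u_{x'}-u_{x''}}{2}+\sum_{\text{links with }y\in S}\left(1+\frac{u_y-u_x}{2}\right)
\le\frac{u_{x'}-u_{x''}}{2}+B .
\end{equation}
The weights of a cycle thus add up to at most $B$. Those of a path add up to at most $2B$, because
$u_{x'}\le H'+\ln m\le2B$ by Eqs.~\eqref{ubound} and \eqref{Blower}.

\emph{Isoperimetric estimate.} For one cycle or path of the decomposition, let $\Omega_0$, $P$, $P_b$, $P_d$, and
$\mathcal{E}$ be the sums over its links of $\Im(\bar f_xf_y)$, $|f_y-f_x|$, $b_{xy}$, $d_{xy}$, and
$b_{xy}^2/\theta_{xy}$, respectively. Then $P\le P_b+P_d$, and $|f|\le1$ implies $\Omega_0\le P$. By the Cauchy--Schwarz
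inequality, $P_b^2\le\mathcal{E}\sum\theta_{xy}$.

For a cycle we also have $\Omega_0\le P^2/(2\pi)$. This is Eq.~\eqref{wirtinger} with $\Lambda=2\pi$, applied to the polygon
through the points $f_x$ traversed at constant speed. The function $\min\{P,P^2/(2\pi)\}$ is increasing with slope at most
two, so
\begin{equation}
\Omega_0\le\frac{P_b^2}{2\pi}+2P_d\le\frac{B\mathcal{E}}{2\pi}+2P_d .
\end{equation}
For a path,
\begin{equation}
\Omega_0\le\sqrt{2B\mathcal{E}}+P_d\le\frac{B\mathcal{E}}{2\pi}+\pi+P_d .
\end{equation}
We sum these inequalities, weighted with the currents of the cycles and paths, and use Eq.~\eqref{sums}. The result is
\begin{equation}
\Omega\le\frac{B}{\pi}X_Rq+2(X_I+X_R)\varepsilon+\pi X_R .
\end{equation}
Combining it with Eq.~\eqref{arealower} and $q\ge1/3$ gives $\R\le B/\pi+12\varepsilon(\R+1)+3\pi$. Since
$12\varepsilon=1/(H+7)$,
\begin{equation}
\R\le\left(1+\frac{1}{H+6}\right)\frac{B}{\pi}+\frac76\left(3\pi+\frac17\right).
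\end{equation}
The last term is smaller than $12$. Moreover, $\ln(H+7)\le\ln7+H/7$ and Eq.~\eqref{Bupper} give
$2B\le m(\frac87H+6.81)\le\frac87m(H+6)$. The first term is therefore at most
$[\A_c+(4.86+\frac87)m]/(2\pi)<\A_c/(2\pi)+m$. This proves Eq.~\eqref{thirdmain}.

%==========================================================================
\section{Sharpness of the multicyclic bound}
\label{app4}

Take a ring made of $m$ blocks of $K$ states. The step into the first state of block $j$ releases the free energy $\mu_j$,
and all other steps have $a_i=0$. For uniform $p$, the entry states are the first states of the blocks, their forces are the
$\mu_j$, and $H=\ln K$. By Eq.~\eqref{defZ}, the $i$th state of block $j$ has $Z=y_j+i$, where
$y_j=\e^{-\mu_j}(y_{j-1}+K)\ge0$. Bounding a sum by an integral and shifting the cyclic index $j$ in the numerator, we obtain
\begin{align}
2\ell&=\sum_{j=1}^m\sum_{i=1}^K\frac{1}{y_j+i-1/2}\ge\sum_j\ln\frac{y_{j-1}+K}{y_j+1/2}\nonumber\\
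&\ge-\sum_j\ln\left(\e^{-\mu_j}+\frac{1}{2K}\right)\ge\sum_j\min\{\mu_j,H\}-m\ln\frac32 .
\end{align}
If $C$ is large enough, positivity of the right side of Eq.~\eqref{lower} implies that $\ell$ exceeds the constant required
for Eq.~\eqref{secondmain}. The rates in Eq.~\eqref{optimal} then give Eq.~\eqref{lower}.

%==========================================================================
\end{document}
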